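\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\vep}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Asymptotically Optimal Path Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Path Partition Conjecture, which dates from 1981, asserts that a graph with no path on more than $a+b$ vertices splits into two induced subgraphs whose paths have at most $a$ and at most $b$ vertices, respectively. We prove the conjecture asymptotically: for $a\le b$, it holds up to an additive error of $a^{1/2+o(1)}$, where the previous error was about $a/3$. We also prove it exactly for every $a$ and all $b\ge 128a^3$. An asymptotic form of a conjecture of Frick and Bullock on detour chromatic numbers follows.
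\end{abstract}

\section{Introduction}

Let $\tau(G)$ be the number of vertices in a longest path of a graph $G$. If $A$ is a maximal independent set in $G$, then every path in $G-A$ extends to a vertex of $A$, and so $\tau(G-A)\le\tau(G)-1$. In 1981, Lov\'asz and Mih\'ok considered whether a set that is allowed to induce paths on $a$ vertices can always lower $\tau$ by $a$. An \emph{$(a,b)$-partition} of $G$ is a partition of $V(G)$ into sets $A$ and $B$, possibly empty, with $\tau(G[A])\le a$ and $\tau(G[B])\le b$. The \emph{Path Partition Conjecture} states that for all positive integers $a$ and $b$, every graph $G$ with $\tau(G)\le a+b$ has an $(a,b)$-partition. The complete graph on $a+b+1$ vertices shows that this would be best possible. The conjecture first appeared in print in a paper of \citet{LPX}, and its history is surveyed by \citet{Fri13}.

The conjecture is known when $a\le 8$ (see \cite{Fri13,WDFO}). Small values of $a$ have been treated by means of path kernels, but \citet{AT04} showed that these need not exist in general. The conjecture is also known for several classes of graphs, including claw-free graphs \cite{DF07} and $n$-vertex graphs whose longest paths miss at most about $\sqrt{n/10}$ vertices \cite{FS05}. A full proof was announced in a 2014 preprint \cite{Set14}. To our knowledge it has not been published, and later work \cite{WDFO} treats the problem as open. For digraphs, \citet{AWZ26} recently disproved the corresponding statement for every $a$ and all $b\ge 13a+27$.

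To measure progress on general graphs, let $f(a)$ be the least nonnegative integer such that, for all $b\ge a$, every graph $G$ with $\tau(G)\le a+b-f(a)$ has an $(a,b)$-partition. The conjecture says that $f(a)=0$, and deleting a maximal independent set shows that $f(a)\le a-1$. The best earlier bound that we know of is $f(a)\le a/3$, which follows from work of \citet{FB01} (see also \cite{Bul}). We show that $f(a)\le a^{1/2+o(1)}$ (Corollary~\ref{cor:asymptotic}). Thus the conjecture is asymptotically true, with an error that is sublinear in the smaller of the two parameters. We also show that it holds with no error when $b\ge 128a^3$ (Theorem~\ref{thm:exact}), in contrast with the directed case. We do not prove the conjecture in full.

The \emph{$a$th detour chromatic number} $\chi_a(G)$ is the least number of colors in a vertex coloring of $G$ with no monochromatic path on more than $a$ vertices. \citet{FB01} conjectured that $\chi_a(G)\le\ceil{\tau(G)/a}$ and proved a bound that is larger by a factor of about $3/2$. We reduce this factor to $1+o(1)$ as $a\to\infty$, and for each fixed $a$ we obtain the conjectured bound up to an additive constant (Corollary~\ref{cor:color}).

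We derive our partitions from a transversal problem: given a cycle, find a small set that meets every long path touching the cycle. Our main tool is the method by which \citet{LMM21} obtained sublinear longest path transversals. They improve a partial transversal step by step using Menger's Theorem. A small separator confines an intersecting family to one of its sides, while a large connector is ruled out with the help of an extremal cycle. Our paths are not longest paths and need not pairwise intersect, but they do intersect in the one situation that the method requires. To rule out large connectors we use an idea of \citet{NSTW25}: disjoint paths joining distant parts of a geodesic are long, and many of them can be strung together.

\section{Long path transversals along a cycle}

Graphs are finite and simple, and $a$ and $b$ are positive integers. For a path or cycle $Q$, we write $|Q|$ for its number of vertices. Given a cycle $C$ in $G$, a \emph{$(C,a)$-transversal} is a set $S\subseteq V(G)$ such that every path in $G-S$ containing a vertex of $C$ has at most $a$ vertices.

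Let $X$ and $Y$ be disjoint paths in a graph $H$. As in \cite{LMM21}, we call $T\subseteq V(H)$ an \emph{$(X,Y)$-separator} if no component of $H-T$ meets both $X$ and $Y$. The set $T$ may itself meet $X$ and $Y$. An \emph{$(X,Y)$-connector} is a family of disjoint paths from $X$ to $Y$ with no interior vertices on $X\cup Y$. By Menger's Theorem, a smallest separator and a largest connector have the same size.

For $c>0$ and $0<\gamma\le1$, call $(c,\gamma)$ \emph{admissible} if, for all disjoint paths $X$ and $Y$ and every $(X,Y)$-connector of size $k$, the union of $X$, $Y$, and the connector has a path containing at least $ck^\gamma$ members of the connector. The pair $(1,1/2)$ is admissible. Indeed, order the members by their endpoints on $X$. By the Erd\H{o}s--Szekeres Theorem \cite{ES35}, some subsequence of at least $\sqrt{k}$ members has its endpoints on $Y$ in monotone order. We traverse these members in turn, passing from each to the next alternately along $Y$ and along $X$.

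Improving Lemma~8 of \cite{NSTW25}, \citet[Theorem~1.3]{BCPS26} proved the following. For fixed $0<\gamma<1$ and sufficiently large $k$, the union of a cycle $u_1\cdots u_{2k}$ and a perfect matching between $\{u_1,\dots,u_k\}$ and $\{u_{k+1},\dots,u_{2k}\}$ has a path using at least $k^\gamma$ edges of the matching. Removing the cycle edges $u_ku_{k+1}$ and $u_{2k}u_1$ breaks this path into at most three pieces, one of which uses at least $k^\gamma/3$ edges of the matching. Viewing the members of a connector as matching edges, and decreasing the constant to cover small $k$, we see that for each $0<\gamma<1$ some pair $(c,\gamma)$ is admissible. We use this result only to improve the exponent $2/3$ below to $1/2+\vep$.

\begin{theorem}\label{thm:transversal}
Let $P$ be a path in $G$ that is contained in a cycle, and let $C$ be a shortest cycle containing $P$. If $\tau(G)\le |P|+a$, then $G$ has a $(C,a)$-transversal of size at most $|P|+8a^{2/3}$. For each $\vep>0$, it also has one of size at most $|P|+K_\vep a^{1/2+\vep}$, where $K_\vep$ depends only on $\vep$.
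\end{theorem}

\begin{proof}
If $V(C)=V(P)$, then $V(P)$ is a $(C,a)$-transversal. Otherwise, let $H=G-V(P)$, and let $J=v_1\cdots v_m$ be the path $C-V(P)$. A shorter path from $v_1$ to $v_m$ in $H$ would give a shorter cycle containing $P$. Hence $J$ is a shortest such path, and
\begin{equation}\label{eq:geodesic}
\text{every path in $H$ from $v_i$ to $v_j$ has at least $|i-j|+1$ vertices.}
\end{equation}

Let $Q$ be a path in $H$ that meets $J$, and let $v_i$ be the first vertex of $J$ on $Q$. The \emph{left arm} of $Q$ is the path that follows $J$ from $v_1$ to $v_i$ and then follows $Q$ to an endpoint farthest from $v_i$ along $Q$. The \emph{right arm} is defined symmetrically, starting from $v_m$ and using the last vertex of $J$ on $Q$. Each arm has more than $|Q|/2$ vertices. An arm extends $P$ to a longer path, so it has at most $a$ vertices. Therefore
\begin{equation}\label{eq:2a}
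\text{every path in $H$ that meets $J$ has fewer than $2a$ vertices.}
\end{equation}

Call a path in $H$ \emph{long} if it meets $J$ and has more than $a$ vertices. A \emph{partial transversal} is a pair $(I,Z)$, where $I$ is a subpath of $J$ and $Z\subseteq V(H)$, such that every long path avoiding $Z$ meets $J$ only in vertices of $I$. The pair $(J,\emptyset)$ is a partial transversal. For every partial transversal $(I,Z)$, the set $V(P)\cup V(I)\cup Z$ is a $(C,a)$-transversal. We show how to shrink $I$ by a constant factor while adding few vertices to $Z$.

Fix an admissible pair $(c,\gamma)$. Let $(I,Z)$ be a partial transversal with $w=|I|\ge2$. Let $X$ and $Y$ be the subpaths formed by the first $\ceil{w/3}$ and the last $\ceil{w/3}$ vertices of $I$, and note that they are disjoint. Let $T$ be a smallest $(X,Y)$-separator in $H$, so that $H$ has an $(X,Y)$-connector of size $|T|$. By \eqref{eq:geodesic}, each member of the connector has at least $w-2\ceil{w/3}+2\ge w/3$ vertices. Since $(c,\gamma)$ is admissible, $H$ has a path that meets $J$ and has at least $c|T|^\gamma w/3$ vertices. Now \eqref{eq:2a} gives
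\begin{equation}\label{eq:separator}
|T|\le\left(\frac{6a}{cw}\right)^{1/\gamma}.
\end{equation}

Suppose that there are long paths $Q$ and $Q'$, both avoiding $Z\cup T$, such that $Q$ meets $X$ and $Q'$ meets $Y$. Since $T$ is a separator, $Q$ and $Q'$ are disjoint, $Q$ avoids $Y$, and $Q'$ avoids $X$. Both paths meet $J$ only within $I$. It follows that the first vertex $v_i$ of $J$ on $Q$ lies in $X$, and that $v_1\cdots v_i$ avoids $Q'$. Likewise, the last vertex $v_j$ of $J$ on $Q'$ lies in $Y$, and $v_j\cdots v_m$ avoids $Q$. As $i<j$, the left arm of $Q$ and the right arm of $Q'$ are disjoint. Each has more than $a/2$ vertices, so attaching them to the two ends of $P$ gives a path on more than $|P|+a$ vertices, a contradiction.

Thus one of $X$ and $Y$ is missed by every long path that avoids $Z\cup T$. Deleting it from $I$ leaves a subpath $I'$ such that $(I',Z\cup T)$ is a partial transversal and $|I'|\le 2w/3$.

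Let $w_0=5a^{1/(1+\gamma)}$. Beginning with $(J,\emptyset)$, we repeat this step as long as $|I|>w_0$. Read backward from the last step, the values of $w$ exceed $w_0$, $(3/2)w_0$, $(3/2)^2w_0$, and so on. By \eqref{eq:separator}, the final pair $(I,Z)$ satisfies
\[
|I|+|Z|\le w_0+\left(\frac{6a}{cw_0}\right)^{1/\gamma}\sum_{i\ge0}\left(\frac23\right)^{i/\gamma}
=\left(5+\frac{(6/(5c))^{1/\gamma}}{1-(2/3)^{1/\gamma}}\right)a^{1/(1+\gamma)}.
\]
For $(c,\gamma)=(1,1/2)$, the right side is $(5+\frac{36}{25}\cdot\frac95)a^{2/3}$, which is less than $8a^{2/3}$. For the second bound, take an admissible pair with $1/(1+\gamma)\le 1/2+\vep$.
\end{proof}

The next lemma converts transversals into partitions. Part~(i) is known (see \cite{Fri13}), and we include its short proof. Part~(ii) extends the familiar argument of coloring vertices by the parity of their distance from a cycle of length exactly $b$ (see \cite{BDDF98,Fri13}).

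\begin{lemma}\label{lem:partition}
Let $a\le b$, and let $G$ be a connected graph with $\tau(G)\le a+b$. Each of the following implies that $G$ has an $(a,b)$-partition.
\begin{enumerate}
\item[\textup{(i)}] No cycle in $G$ has more than $b$ vertices.
\item[\textup{(ii)}] For some cycle $C$ with $|C|\ge\tau(G)-a$, there is a $(C,a)$-transversal of size at most $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i), and let $A$ be a maximal set with $\tau(G[A])\le a$. Suppose that $G-A$ has a path $P$ on $b+1$ vertices, with endpoints $x$ and $y$. By maximality, $G[A\cup\{x\}]$ has a path through $x$ on at least $a+1$ vertices. Hence $x$ is adjacent to an endpoint of a path $Q_x$ in $G[A]$ with $|Q_x|\ge a/2$. Choose $Q_y$ in the same way. If $Q_x$ and $Q_y$ intersect, then $P$ lies on a cycle, contrary to (i). If they are disjoint, then together with $P$ they form a path on at least $a+b+1$ vertices, which is also impossible. So $\tau(G-A)\le b$.

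Now assume (ii), and let $S$ be the transversal. Let $L_0$ be the vertex set of the component of $G[V(C)\cup S]$ that contains $C$. For $i\ge1$, let $L_i$ be the set of vertices at distance $i$ from $L_0$ in $G$. By the choice of $L_0$, we have $L_0\setminus S\subseteq V(C)$ and $L_1\cap S=\emptyset$.

Let $Q$ be a path in $G[L_i]$, where $i\ge1$. An endpoint of $Q$ has a neighbor in $L_0\cup\dots\cup L_{i-1}$, and this set induces a connected graph containing $C$. We may therefore extend $Q$ within this set until it first reaches $C$, and then continue through all of $C$. Hence $|Q|\le\tau(G)-|C|\le a$. Define
\[
A=(L_0\setminus S)\cup L_1\cup L_3\cup\cdots
\qquad\text{and}\qquad
B=(L_0\cap S)\cup L_2\cup L_4\cup\cdots.
\]
A path in $G[B]$ lies in $L_0\cap S$ or in a single $L_i$ with $i\ge2$, so it has at most $b$ vertices. A path in $G[A]$ that avoids $L_0$ lies in a single $L_i$ with $i\ge1$, so it has at most $a$ vertices. Every other path in $G[A]$ lies in $(L_0\setminus S)\cup L_1$. Such a path avoids $S$ and meets $C$, so it too has at most $a$ vertices.
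\end{proof}

Together, these results give the asymptotic form of the Path Partition Conjecture.

\begin{corollary}\label{cor:asymptotic}
We have $f(a)\le 8a^{2/3}$, and $f(a)\le K_\vep a^{1/2+\vep}$ for each $\vep>0$.
\end{corollary}

\begin{proof}
Let $z$ be the integer part of either bound, let $b\ge a$, and let $G$ be a graph with $\tau(G)\le a+b-z$. We find an $(a,b)$-partition of $G$. Since components can be treated separately, we may assume that $G$ is connected. If $b\le z$, then we take $A=V(G)$, so assume that $b>z$. By Lemma~\ref{lem:partition}(i), we may also assume that some cycle has more than $b$ vertices. Let $P$ be a subpath of this cycle with $|P|=b-z$, and let $C$ be a shortest cycle containing $P$. Since $\tau(G)\le|P|+a$, Theorem~\ref{thm:transversal} gives a $(C,a)$-transversal of size at most $|P|+z=b$. Also $|C|\ge|P|\ge\tau(G)-a$, so Lemma~\ref{lem:partition}(ii) applies.
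\end{proof}

When $b$ is much larger than $a$, we can avoid the error by taking a transversal inside a longest cycle. Let $C$ be a longest cycle in $G$, fix an orientation of $C$, and write $x^+$ for the successor of $x$. An \emph{attachment} of a component $D$ of $G-V(C)$ is a vertex of $C$ with a neighbor in $D$. Two distinct vertices of $C$ are \emph{linked} if they are attachments of a common component $D$. They are then joined by a \emph{link through $D$}, meaning a path whose interior is nonempty and lies in $D$. A subset of $V(C)$ is \emph{free} if no two of its vertices are linked. We need two standard facts.
\begin{enumerate}
\item[(L1)] The vertices $x$ and $x^+$ are not linked.
\item[(L2)] If $x$ and $y$ are linked, then $x^+$ and $y^+$ are not linked.
\end{enumerate}
If (L1) failed, then replacing $xx^+$ with a link would lengthen $C$. If (L2) failed, then by (L1) the two links would pass through different components, and replacing $xx^+$ and $yy^+$ with them would lengthen $C$.

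We show that $C$ has a large free set. The proof bypasses a short segment of $C$ and then restores some of its vertices one at a time by the successor argument of \citet{CE72}. This strategy is adapted from work of \citet{KS10} on pancyclicity.

\begin{lemma}\label{lem:free}
Let $k\ge2$ be an integer, and let $C$ be a longest cycle in $G$. If $|C|\ge16k^3$, then $C$ has a free set of size $k$.
\end{lemma}

\begin{proof}
Suppose that among any $k$ vertices of $C$, some two are linked. By (L2), the successors of the attachments of a component form a free set, so each component of $G-V(C)$ has fewer than $k$ attachments. Call a vertex of $C$ \emph{rich} if it is linked to at least $4k^2$ vertices, and \emph{poor} otherwise. There are fewer than $4k^3$ poor vertices, or else we could greedily choose a free set of $k$ of them.

The cycle $C$ contains $8k^2$ disjoint subpaths on $2k$ vertices, and one of them, say $W$, has fewer than $k/2$ poor vertices. Traverse $W$ while keeping a count that starts at $0$, rises by $1$ at each rich vertex, and falls by $1$ at each poor vertex. The final count exceeds $k$. For $1\le j\le k$, let $u_j$ be the vertex at which the count first equals $j$, and note that $u_j$ is rich. Choose $j<j'$ such that $u_j$ and $u_{j'}$ are linked. Let $T$ be the set of vertices strictly between them on $W$, and let $t=|T|$. By (L1), we have $1\le t\le 2k-2$. The rich vertices of $T$ outnumber the poor ones by $j'-j-1$, which is nonnegative. Setting $r=\ceil{t/4}$, we may therefore choose distinct rich vertices $z_1,\dots,z_r$ in $T$. Note that $r\le k/2$.

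We construct cycles $C_0,\dots,C_r$ such that
\begin{enumerate}
\item[(a)] $V(C_i)\cap V(C)=(V(C)\setminus T)\cup\{z_1,\dots,z_i\}$,
\item[(b)] $C_i$ meets at most $3i+1$ components of $G-V(C)$,
\item[(c)] each edge of $C_i$ with both endpoints in $V(C)$ is an edge of $C$, and
\item[(d)] $|C_i|\ge|C|-t+1+4i$.
\end{enumerate}
Since $4r\ge t$, the cycle $C_r$ is longer than $C$, which gives the desired contradiction. To obtain $C_0$, delete $T$ from $C$ and add a link between $u_j$ and $u_{j'}$.

Suppose that $C_i$ has been constructed, where $i<r$, and let $z=z_{i+1}$. Orient $C_i$, and write $x^*$ for the successor of $x$ on $C_i$. Let $F$ be the set of all attachments of the components that meet $C_i$. Since $i\le k/2-1$, property (b) gives $|F|\le(3k/2-2)k$. Call $x$ a \emph{candidate} if $x$ is linked to $z$, $x\notin T\cup F$, and $x^*\notin F$. The last two conditions exclude at most $t+2|F|$ vertices, which is less than $3k^2$. As $z$ is rich, there are more than $k^2$ candidates.

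Let $x$ be a candidate, and choose a component $D_x$ with attachments $x$ and $z$. Since $x\notin F$, the component $D_x$ is disjoint from $C_i$, and $x^*$ lies on $C$. By (c), $xx^*$ is an edge of $C$. Each component has fewer than $k$ attachments, so there are $k$ candidates whose chosen components are distinct. Among them are two candidates $x$ and $y$ such that $x^*$ and $y^*$ are linked, say through $D$. Since $x^*\notin F$, the component $D$ is disjoint from $C_i$, and by (L1) it differs from $D_x$ and $D_y$.

Deleting the edges $xx^*$ and $yy^*$ from $C_i$ leaves a path from $x^*$ to $y$ and a path from $y^*$ to $x$. We join these into a cycle $C_{i+1}$ by adding links from $x$ to $z$ through $D_x$, from $z$ to $y$ through $D_y$, and from $x^*$ to $y^*$ through $D$. This adds $z$ and at least three vertices outside $C$, it uses three new components, and each new edge has an endpoint outside $C$. Hence (a)--(d) hold for $C_{i+1}$.
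\end{proof}

\begin{theorem}\label{thm:exact}
If $b\ge128a^3$, then every graph $G$ with $\tau(G)\le a+b$ has an $(a,b)$-partition.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected and, by Lemma~\ref{lem:partition}(i), that $G$ has a longest cycle $C$ with $|C|>b$. Let $d=|C|-b$ and $s=a-d$. Then $1\le d\le a$ and $\tau(G)\le|C|+s$. A \emph{tail} at a vertex $x$ of $C$ is a path in $G-V(C)$ that has more than $s/2$ vertices and has an endpoint adjacent to $x$.

We claim that there is a free set $R$ of $d$ vertices, none of which has a tail. Lemma~\ref{lem:free} with $k=2a$ gives a free set $U$ of size $2a$. The claim holds if $d$ vertices of $U$ have no tail. Otherwise, let $U'$ consist of $d$ vertices of $U$ that have tails, and let $R=\{x^+ : x\in U'\}$.

Let $x\in U'$. By (L1), tails at $x$ and $x^+$ would lie in different components, and they would extend $C-xx^+$ to a path on more than $|C|+s$ vertices. So $x^+$ has no tail. Next, suppose that $x^+$ and $y^+$ are linked through $D$, where $x,y\in U'$. Deleting $xx^+$ and $yy^+$ from $C$ and adding this link gives a path from $x$ to $y$ containing $V(C)$. Tails at $x$ and $y$ lie in different components since $U$ is free, and by (L1) neither lies in $D$. Adding them again gives a path on more than $|C|+s$ vertices. Hence $R$ is free, and the claim follows.

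Let $S=V(C)\setminus R$, so that $|S|=b$, and let $Q$ be a path in $G-S$ that meets $C$. Since $R$ is free, $Q$ stays in $R$ between its first and last visits to $R$. No vertex of $R$ has a tail, so $Q$ has at most $s/2$ vertices before the first visit and at most $s/2$ after the last. Thus $|Q|\le d+s=a$. It follows that $S$ is a $(C,a)$-transversal. Since $|C|>b\ge\tau(G)-a$, Lemma~\ref{lem:partition}(ii) gives the partition.
\end{proof}

Removing one part at a time yields our bounds on detour chromatic numbers.

\begin{corollary}\label{cor:color}
Every graph $G$ satisfies
\[
\chi_a(G)\le\ceil{\frac{\tau(G)}{a-f(a)}}
\qquad\text{and}\qquad
\chi_a(G)\le\frac{\tau(G)}{a}+\frac{129a^2f(a)}{a-f(a)}+1.
\]
In particular, $\chi_a(G)\le\ceil{(1+o(1))\tau(G)/a}$ and $\chi_a(G)\le\tau(G)/a+a^{3/2+o(1)}$ as $a\to\infty$, uniformly in $G$.
\end{corollary}

\begin{proof}
Let $g=a-f(a)$, and recall that $g\ge1$. We show by induction on $t$ that $\tau(G)\le tg$ implies $\chi_a(G)\le t$. This is clear for $t\le1$. For $t\ge2$, let $b=\max\{a,(t-1)g\}$. Since $\tau(G)\le a+b-f(a)$, there is an $(a,b)$-partition $(A,B)$. We use one color on $A$. One further color suffices for $B$ if $b=a$, and otherwise $t-1$ further colors suffice by induction. This proves the first bound.

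For the second, let $j$ be the least nonnegative integer such that $r=\tau(G)-ja$ is less than $129a^3$. Applying Theorem~\ref{thm:exact} $j$ times removes $j$ color classes and leaves a graph $G'$ with $\tau(G')\le r$. By the first bound,
\[
\chi_a(G)\le j+\frac rg+1=\frac{\tau(G)}a+\frac{rf(a)}{ag}+1\le\frac{\tau(G)}a+\frac{129a^2f(a)}{g}+1.
\]
The asymptotic statements follow from Corollary~\ref{cor:asymptotic}.
\end{proof}

The exact form of the Path Partition Conjecture remains open for $9\le a\le b<128a^3$. If $(c,1)$ is admissible for some $c>0$, then our proof gives $f(a)=O(\sqrt a)$, which is the most it can give. A natural next step is to decide whether $f$ is bounded.

\end{document}
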